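\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bM}{{\bf M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\less}{\smallsetminus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\colim}{\operatorname*{colim}}
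\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[The classification of Kuranishi atlases]{The classification of smooth Kuranishi atlases up to concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A Kuranishi structure in the sense of Fukaya and Ono \cite{FO} describes a compact moduli space $X$ by local finite dimensional models, in order to give it a fundamental class even when it is not a manifold. McDuff and Wehrheim \cite{MW0} organized such models into finite objects called weak Kuranishi atlases. Their main result \cite[Theorem~B]{MW0} concerns oriented, additive weak atlases of dimension $d$ with trivial isotropy. It associates to each a cobordism class of closed oriented $d$-manifolds, the {\it virtual moduli cycle} (VMC), and an element of $\check H_d(X;\Q)$, the {\it virtual fundamental class} (VFC). Both are unchanged when two atlases are joined by an atlas on $X\times[0,1]$. This relation is called cobordism in \cite{MW0}; we follow the later papers \cite{MW1,MW2,MW3} and call it {\it concordance}. The construction has since been extended to nontrivial isotropy and to topological charts, and refined to integral and generalized homology. These results produce invariants. They do not say which values the invariants take on a given space $X$, or how much of the concordance class they remember.

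In this paper we answer both questions by classifying smooth weak Kuranishi atlases up to concordance, with no assumption on additivity, orientability or isotropy. The first step is a normal form. A {\it global chart} presents $X$ as the zero set of a single section $\si$ of a vector bundle $E$ over an open subset of a vector space $V$, modulo a compact Lie group if there is isotropy. Given compatible linear maps $\la_I:E_I\to E$ that cover the cokernel of $\rd\si$, the equations $\si(x)=\la_I(x)e$ cut out the charts of an atlas, which we call {\it induced}. The following is made precise in Propositions~\ref{prop:global} and~\ref{prop:normal} and Corollary~\ref{cor:single}.

\MS\NI{\bf Theorem A.}\, {\it Every weak Kuranishi atlas becomes isomorphic, after restriction of its domains, to a restriction of an atlas induced from a global chart. If its isotropy is trivial, it is concordant to an atlas with only one chart.}\MS

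A global chart has a virtual tangent bundle $\tau=V-E$. It also has a Pontryagin--Thom class $\mu$ in the group $\Pi(X;\tau)$, the zeroth Steenrod stable homotopy group of the Thom spectrum $X^{-\tau}$. If $X$ is a finite polyhedron, this is the bordism group of closed manifolds $Z$ with a map $f:Z\to X$ and a stable isomorphism $\rT Z\cong f^*\tau$. The automorphism group $KO^{-1}(X)$ of $\tau$ acts on $\Pi(X;\tau)$. Our main result says that the pair $(\tau,\mu)$ is a complete invariant and is subject to no constraint. Note that only finite dimensional spaces can carry an atlas.

\MS\NI{\bf Theorem B.}\, {\it Let $X\neq\emptyset$ be a compact metrizable space of finite covering dimension, and let $d\in\Z$. For atlases and concordances with trivial isotropy, $\Kk\mapsto(\tau_\Kk,\mu_\Kk)$ induces a bijection
$$
\frac{\{\text{weak Kuranishi atlases of dimension $d$ on $X$}\}}{\text{concordance}}
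\;\overset{\cong}{\longrightarrow}
\bigsqcup_{\substack{\tau\in KO(X)\\ \rk\tau=d}}\Pi(X;\tau)\big/KO^{-1}(X).
$$
The same holds for additive atlases and additive concordances. Oriented atlases are classified in the same way by pairs $(\tau,\mu)$ with $\tau$ oriented, and the VMC and VFC of \cite{MW0} are images of $\mu_\Kk$.}\MS

For example, the oriented $d$-dimensional atlases on a single point are classified by the stable homotopy group of spheres $\pi_d^s$. The dyadic solenoid carries uncountably many pairwise nonconcordant atlases whose VMC and VFC vanish.

An atlas with isotropy makes $X$ the coarse space of an orbispace. By a theorem of Pardon \cite{P2}, this orbispace is a quotient $[P/G]$, where $G$ is a compact Lie group and $P$ is a compact, metrizable, finite dimensional $G$-space with finite stabilizers. The invariants then lie in equivariant groups $\Pi^G(P;\tau)$. A concordance in the sense of \cite{MW3} may change the orbispace, so there are two classification problems.

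\MS\NI{\bf Theorem C.}\, {\it {\rm (i)} For $P\ne\emptyset$ as above, the $d$-dimensional weak Kuranishi atlases on the orbispace $[P/G]$, modulo concordances on $[P/G]\times[0,1]$, correspond bijectively to the elements of
$$
\bigsqcup_{\substack{\tau\in KO_G(P)\\ \rk\tau=d+\dim G}}\Pi^G(P;\tau)\big/KO_G^{-1}(P).
$$
{\rm (ii)} Two weak Kuranishi atlases on $X$ are joined by a concordance with arbitrary isotropy if and only if their orbispaces have presentations $[P^0/G]$ and $[P^1/G]$ such that the triples $(P^0,\tau^0,\mu^0)$ and $(P^1,\tau^1,\mu^1)$ are joined by a finite zigzag of $G$-maps over $X$ that pull back the bundles and push forward the classes.

Both statements also hold for additive atlases and additive concordances.}\MS

Theorems B and C follow from Theorem~\ref{thm:cob}, which decides when a given space with boundary carries a Kuranishi cobordism between two given atlases. The relation in (ii) is strictly coarser than that in (i), by Example~\ref{ex:isotropy}; we do not compute its equivalence classes in closed form. We treat only smooth atlases.

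\MS\NI{\bf Organization:}
Section~\ref{s:atlas} fixes definitions and builds atlases and cobordisms from global charts. Section~\ref{s:global} goes in the opposite direction and proves Theorem~A. Section~\ref{s:sections}, which is independent of Section~\ref{s:global}, constructs global charts with prescribed zero set and class. Theorems B and C are proved in Section~\ref{s:class}, which ends with examples.

\MS\NI{\bf Relation to other work:}
The theorem of \cite{MW0} was extended to finite isotropy in \cite{MW3}. Pardon \cite{P1} defines the VFC for topological implicit atlases and lifts it to Steenrod homology \cite[\S5.4]{P1}. McDuff \cite{M} replaces an atlas by a single model whose domain is a weighted branched topological manifold, and sketches a smooth version. Joyce \cite{J2} shows that a weak atlas determines a Kuranishi space. Compact derived manifolds and orbifolds are known to have global charts up to equivalence \cite{Sp,J1,P2}. So the existence of a global model, and of a virtual class without additivity, is not new. What Theorem~A adds is a strict isomorphism of atlases, which is what we need to build concordances. Our induced atlases are a finite dimensional version of the sum construction in \cite[\S4]{MW0}; compare \cite[\S5.3]{P1}.

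The Pontryagin--Thom class of a global chart is also standard; see \cite{BF,AMS,P3}. The closest classification theorems are Spivak's \cite{Sp}, which identifies bordism of derived manifolds with ordinary bordism, and Pardon's \cite{P3}, which computes bordism of derived orbifolds homotopically. In those theorems the zero sets of cycles and bordisms are free to vary. Here they are prescribed to be exactly $X$ and $X\times[0,1]$. To our knowledge, the realization and completeness statements in Theorems B and C are new.

\section{Kuranishi atlases and global charts}\label{s:atlas}

Throughout, $X$ is compact and metrizable, $G$ is a compact Lie group, and representations are finite dimensional and orthogonal. Whenever a group acts, maps and bundles are equivariant, and subsets, metrics and cutoff functions are invariant. We use the standard tools of equivariant topology \cite{Br}, such as slices and tubular neighbourhoods. In particular, a vector bundle or principal bundle over a compact subset of a manifold is the restriction of a smooth bundle over a neighbourhood. If such an extension is already given near a closed subset, that germ can be kept. (Extend and approximate a classifying map.)

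\subsection{Atlases, cobordisms, and markings}

The following definition contains both that of \cite{MW0} and that of \cite{MW3}.

\begin{defn}\label{def:atlas}
A {\bf weak Kuranishi atlas} $\Kk$ of dimension $d$ on $X$ consists of a finite cover by nonempty open sets $F_i$, finite groups $\Ga_i$, and the following data. The index sets $I$ are the nonempty sets with $F_I:=\bigcap_{i\in I}F_i\neq\emptyset$, and $\Ga_I:=\prod_{i\in I}\Ga_i$.
\begin{itemize}
\item For each $I$ a {\bf chart}: a smooth $\Ga_I$-manifold $U_I$, a $\Ga_I$-representation $E_I$ with $\dim U_I-\dim E_I=d$, a smooth map $s_I:U_I\to E_I$, and a map $\psi_I$ from $Z_I:=s_I^{-1}(0)$ to $X$ that induces a homeomorphism $Z_I/\Ga_I\cong F_I$.
\item For each $I\subsetneq J$ a {\bf coordinate change}: an open set $U_{IJ}\subset U_I$ meeting $Z_I$ in $\psi_I^{-1}(F_J)$, a submanifold $\wt U_{IJ}\subset U_J$ containing $Z_J$, a $\Ga_J$-equivariant principal $\Ga_{J\less I}$-covering $\rho_{IJ}:\wt U_{IJ}\to U_{IJ}$, and a $\Ga_J$-equivariant linear injection $\wh\phi_{IJ}:E_I\to E_J$. We require $s_J=\wh\phi_{IJ}s_I\rho_{IJ}$ on $\wt U_{IJ}$ and $\psi_J=\psi_I\rho_{IJ}$ on $Z_J$, as well as the {\bf index condition}: $\rd s_J$ maps the normal bundle of $\wt U_{IJ}$ isomorphically to $E_J/\im\wh\phi_{IJ}$.
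\end{itemize}
These must satisfy the {\bf weak cocycle condition}: $\wh\phi_{JK}\wh\phi_{IJ}=\wh\phi_{IK}$, and $\rho_{IJ}\rho_{JK}=\rho_{IK}$ where both sides are defined. The atlas is {\bf additive} if $E_I=\bigoplus_{i\in I}\wh\phi_{iI}(E_i)$ for all $I$. It has {\bf trivial isotropy} if all $\Ga_i$ are trivial.
\end{defn}

For trivial isotropy, \cite{MW0} states the cocycle condition for the embeddings $\rho_{IJ}^{-1}$ on the overlap of their domains. By the index condition, both $\wt U_{IK}$ and $\rho_{JK}^{-1}(\wt U_{IJ})$ agree with $s_K^{-1}(\im\wh\phi_{IK})$ near $Z_K$. Hence either version says that coordinate changes compose strictly near the zero sets. We use nothing more, and our constructions respect either version.

A {\bf restriction} of $\Kk$ is an atlas obtained by passing to open subsets of the $F_i$, $U_I$ and $U_{IJ}$ and discarding the charts whose footprint $F_I$ becomes empty. Two atlases are {\bf germ equivalent} if they have the same groups $\Ga_i$, the same $E_I$ and $\wh\phi_{IJ}$ where these are defined for both, and restrictions that are isomorphic by diffeomorphisms of the domains.

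\begin{defn}
A {\bf collared space} is a compact metrizable space $Y$ with two disjoint open collars $\p^\al Y\times[0,\eps)$, $\al=0,1$. A {\bf Kuranishi cobordism} on $Y$ from $\Kk^0$ to $\Kk^1$ is a weak atlas on $Y$, whose domains may have boundary, that in a small collar of $\p^\al Y$ is the product of $\Kk^\al$ with an interval; see \cite[\S6.4]{MW0} and \cite{MW3}. A {\bf concordance} is a Kuranishi cobordism on $X\times[0,1]$.
\end{defn}

We call a $G$-space {\bf admissible} if it is compact, metrizable and finite dimensional, with finite stabilizers. By the slice theorem it has finitely many orbit types, so by Mostow's theorem \cite{Mo} it embeds in a representation.

\begin{defn}\label{def:mark}
Let $P$ be an admissible $G$-space with $P/G=X$, and let $P_I$ be the preimage of $F_I$. A {\bf marking} of $\Kk$ by $P$ consists of
\begin{itemize}
\item $\Ga_I$-equivariant principal $G$-bundles $\wh Z_I\to Z_I$;
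\item $G\times\Ga_J$-equivariant lifts $\wh Z_J\to\wh Z_I$ of the $\rho_{IJ}$, closed under composition;
\item $G$-equivariant principal $\Ga_I$-coverings $\wh Z_I\to P_I$ that lie over $\psi_I$ and commute with these lifts.
\end{itemize}
Markings of cobordisms by collared $G$-spaces are required to be products near the boundary. Germ equivalences of marked atlases are required to respect the markings.
\end{defn}

The quotient stacks $[Z_I/\Ga_I]$ glue along the $\rho_{IJ}$ to a separated orbispace with coarse space $X$. A marking is an isomorphism of this orbispace with $[P/G]$, so the atlases in Theorem~C~(i) are the marked ones. Note that $\wh Z_I$ is the fiber product of the $\wh Z_i$, $i\in I$, over $P_I$. An atlas with trivial isotropy is marked by $P=X$ with $G=1$.

\begin{lemma}\label{le:mark}
Every weak Kuranishi atlas or cobordism has a marking.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.2]{P2}, every compact separated orbispace has the form $[P/U(n)]$ for a space $P$. Pulling back $P\to[P/U(n)]$ to the $Z_I$ gives the $\wh Z_I$. The space $P$ is proper over $X$ and is locally of the form $\wh Z_I/\Ga_I$, so it is admissible. The orbispace of a cobordism is a product over the collars. Pulling back by a self-map that collapses smaller collars onto the boundary makes the marking a product there.
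\end{proof}

\begin{rmk}\label{rmk:classes}
All constructions of atlases and cobordisms below have additive output when their input is additive. If $G=1$ and the input has trivial isotropy, then so does the output. We therefore prove the various versions of our theorems simultaneously.
\end{rmk}

\subsection{Global charts and induced atlases}\label{ss:induced}

\begin{defn}
A {\bf $G$-chart} $(M,\Ee,s)$ is a smooth section $s$ of a $G$-vector bundle $\Ee\to M$. An {\bf embedding} $(f,\wh f):(M,\Ee,s)\to(M',\Ee',s')$ is a smooth embedding $f$ covered by a fiberwise injective bundle map $\wh f$ with $s'f=\wh fs$, such that at the zeros of $s$ the derivative $\rd s'$ induces isomorphisms $\rT M'/\rT M\to\Ee'/\Ee$. Embeddings are closed under composition.

A {\bf global chart} for $P$ is a $G$-chart $\bT=(T,E,\si)$, where $T$ is an open subset of a representation $V$ with finite stabilizers on $T$, together with an identification $\si^{-1}(0)=P$. We shrink $T$ around $P$ whenever convenient. The {\bf stabilization} of $\bT$ by a representation $W$ is $(T\times W,E\oplus W,\si\oplus{\rm id})$.

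A {\bf global cobordism} for a collared $G$-space $R$ with ends $R^0,R^1$ is defined in the same way with $T\subset V\times[0,1]$. Near $V\times\{\al\}$ it must be the product of an interval with a global chart $\bT^\al$ for $R^\al$, compatibly with the collar of $R$.
\end{defn}

\begin{defn}
An {\bf obstruction system} $\La$ for $\bT$ consists of finitely many open sets $F_i\subset X$, finite groups $\Ga_i$, and the following data for $F_I\neq\emptyset$.
\begin{itemize}
\item Open sets $T_I\subset T$ with $T_I\cap P=P_I$ and $T_J\subset T_I$ for $I\subset J$.
\item $G$-equivariant principal $\Ga_i$-coverings $\wt T_i\to T_i$ such that $G$ acts freely on $\wt T_i$. We write $\wt T_I\to T_I$ for their fiber product.
\item Representations $E_I$ and injections $\wh\phi_{IJ}$ as in Definition~\ref{def:atlas}.
\item Smooth, $G$-equivariant, $\Ga_I$-invariant bundle maps $\la_I:\wt T_I\times E_I\to E$ such that $\la_J\wh\phi_{IJ}=\la_I$ over $T_J$, and $\im\rd\si+\im\la_I=E$ over $P_I$.
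\end{itemize}
\end{defn}

If the $F_i$ cover $X$, we obtain the {\bf induced atlas} $\Kk(\bT,\La)$ as follows. Let $\wh U_I\subset\wt T_I\times E_I$ be the manifold of transverse zeros of
\begin{equation}\label{eq:induced}
(x,e)\longmapsto\si(x)-\la_I(x)e .
\end{equation}
Put $U_I=\wh U_I/G$ and $s_I[x,e]=e$, and let $\psi_I[x,0]$ be the image of $x$ in $X$. For $x\in\wt T_J$ let $\bar x$ be its image in $\wt T_I$. Then $\wt U_{IJ}$ consists of the points $[x,\wh\phi_{IJ}e]$ with $(\bar x,e)\in\wh U_I$, and $\rho_{IJ}[x,\wh\phi_{IJ}e]=[\bar x,e]$. A tangent vector to $\wh U_J$ at such a point, whose $E_J$-component lies in $\im\wh\phi_{IJ}$, solves the linearization of the equation for $\wh U_I$. So the map in the index condition is injective, and hence bijective for dimension reasons. The cocycle condition is clear. The atlas has dimension $\dim V-\rk E-\dim G$ and is marked by $\wh Z_I=\wt T_I|_{P_I}$.

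Two systems $\La,\La'$ have a {\bf sum}, indexed by the disjoint union of their index sets, with
$$
T_{I\sqcup I'}=T_I\cap T'_{I'},\qquad E_{I\sqcup I'}=E_I\oplus E'_{I'},\qquad \la_{I\sqcup I'}=\la_I+\la'_{I'} .
$$
The basic example of a system is a {\bf tube}. It has one index, $T_1=G\times_HS$ is a tubular neighbourhood of the orbit of a point $p\in P$ with stabilizer $H$, and $\Ga_1=H$, $\wt T_1=G\times S$, $E_1=E_p$. The map $\la_1$ is a fiberwise isomorphism. Finitely many tubes cover $P$, and their sum induces an additive atlas, with trivial isotropy if $G=1$.

\begin{prop}\label{prop:back}
Let $\bT$ be a global cobordism for $R$. For $\al=0,1$ let $\Kk^\al$ be a marked atlas that is germ equivalent to an induced atlas $\Kk(\bT^\al,\La^\al)$. Then there is a Kuranishi cobordism from $\Kk^0$ to $\Kk^1$ marked by $R$.
\end{prop}

\begin{proof}
Take the products of $\La^0$ with $[0,\eps)$ and of $\La^1$ with $(1-\eps,1]$, for small $\eps$. Cover the rest of $R$ by finitely many tubes with compact closure in $V\times(0,1)$. The sum of these systems induces a cobordism between the atlases $\Kk(\bT^\al,\La^\al)$.

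It remains to modify the ends; consider $\al=0$. Write $U_I$, $U_I'$ and $U_I''$ for the domains of $\Kk^0$, of $\Kk(\bT^0,\La^0)$, and of their common restriction. Over a collar $[0,3\de)$ that misses the closures of the tubes, the domains of our cobordism are $U_I'\times[0,3\de)$. Replace them by
$$
\bigl(U_I\times[0,\de)\bigr)\;\cup\;\bigl(U_I''\times[0,3\de)\bigr)\;\cup\;\bigl(U_I'\times(2\de,3\de)\bigr),
$$
and do the same for the footprints, coordinate changes and markings. These domains are Hausdorff because $[0,\de)$ and $(2\de,3\de)$ have disjoint closures. On each level of the collar we see one of three atlases, so the axioms of Definition~\ref{def:atlas} hold.
\end{proof}

\section{From Kuranishi atlases to global charts}\label{s:global}

Let $\Kk$ be marked by $P$. Choose compact sets $C_i\subset F_i$ whose interiors are nonempty and cover $X$, and put $C_I=\bigcap_{i\in I}C_i$. Each space below contains a compact set lying over a given compact $C\subset X$. We say ``near $C$'' to mean on a neighbourhood of that set.

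\subsection{Construction of the global chart}

A {\bf lift} of $\Kk$ consists of smooth $\Ga_I$-equivariant principal $G$-bundles $\wh U_I\to U_I$ near $C_I$, together with smooth lifts of the $\rho_{IJ}$ near $C_J$ that are closed under composition, all extending the marking. Since $\Ga_I$ acts freely on $\wh Z_I$, it acts freely on $\wh U_I$ near $C_I$. So a lift gives $G$-charts
$$
\bM_I=(M_I,\Ee_I,s_I),\qquad M_I=\wh U_I/\Ga_I,\qquad \Ee_I=\wh U_I\times_{\Ga_I}E_I,
$$
whose zero sets are open subsets of $P$. The coordinate changes become embeddings $\Phi_{IJ}:\bM_I\to\bM_J$ near $C_J$, with $\Phi_{JK}\Phi_{IJ}=\Phi_{IK}$ near $C_K$. For trivial isotropy and $G=1$ these are just the original charts and coordinate changes.

\begin{defn}
An {\bf embedding} of $\Kk$ in a global chart $\bT$ for $P$ is a choice of sets $C_i$ and of a lift, together with embeddings $(f_I,\wh f_I):\bM_I\to\bT$ near $C_I$. These must be the identity on $P$ and commute with the $\Phi_{IJ}$ near $C_J$.
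\end{defn}

An embedding in $\bT$ gives an embedding in every stabilization of $\bT$.

\begin{prop}\label{prop:global}
{\rm (i)} Every marked atlas embeds in a global chart.

{\rm (ii)} Suppose that the ends $\Kk^\al$ of a Kuranishi cobordism marked by $R$ are embedded in global charts $\bT^\al$. Then there is a global cobordism for $R$ whose ends are stabilizations of the $\bT^\al$.
\end{prop}

\begin{proof}
We prove (ii). Part (i) is the same argument with empty boundary and without the factor $[0,1]$. Write $Y=R/G$. Choose the sets $C_i\subset Y$ so that they meet $\p Y$ in the sets used for the given embeddings, and put
$$
B_I=(C_I\cap\p Y)\cup{\textstyle\bigcup_{J\supsetneq I}}C_J .
$$
Near $\p Y$ all data will be the products of the given data with an interval.

Maps that are defined near finitely many compact sets, and agree near their pairwise intersections, glue to a map near the union. Bundles glue in the same way along isomorphisms that satisfy the cocycle condition near triple intersections. Indeed, by compactness the neighbourhoods can be shrunk until their double and triple intersections lie in any prescribed neighbourhoods of the corresponding intersections of the compact sets. Since $C_J\cap C_K=C_{J\cup K}$, compatible data on the charts $J\supsetneq I$ and on the boundary therefore pull back to data on the chart $I$ near $B_I$. In each step we extend these from $B_I$ to $C_I$, in order of decreasing $|I|$. We call this {\it descending induction}. It never extends data from a smaller chart to a larger one, which is why neither additivity nor tameness is needed.

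\MS\NI{\bf Step 1:} {\it The cobordism has a lift.}

For $J\supsetneq I$, the quotient of $\wh U_J|_{\wt U_{IJ}}$ by $\Ga_{J\less I}$ is a smooth $\Ga_I$-equivariant $G$-bundle over $U_I$ near $C_J$. Using the lifts already constructed, these bundles and the boundary data glue to a bundle near $B_I$ that extends $\wh Z_I$. Together with $\wh Z_I$ it defines a bundle over the union of a compact neighbourhood of $B_I$ in $U_I$ and a compact neighbourhood of $C_I$ in $Z_I$. Let $\wh U_I$ be a smooth extension that keeps the germ near $B_I$. The quotient maps are the required lifts of the $\rho_{IJ}$.

\MS\NI{\bf Step 2:} {\it There are compatible embeddings $f_I:M_I\to V\times[0,1]$ near $C_I$ that induce an embedding of $R$.}

By a {\it function} we mean a family of smooth $G$-maps $g_I$ from $M_I$ to a fixed representation, defined near $C_I$ and commuting with the $\Phi_{IJ}$. It restricts to a continuous map on $R$. For $p\in Y$ let $I(p)=\{i\,|\,p\in C_i\}$. If $p\notin\p Y$, then $p\notin B_{I(p)}$. So descending induction with cutoff functions lets us prescribe a function near $\p Y$, and at the same time prescribe the germ of $g_{I(p)}$ along the orbit over $p$ for finitely many interior points $p$.

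Let $V_\al$ be the representation containing $T^\al$. Extend the given embeddings and the collar coordinates to a function $g$ with values in $(V_0\oplus V_1)\times[0,1]$, whose last coordinate lies in $(0,1)$ away from the boundary. For $p\in\p Y$ put $g^p=g$. For interior $p$ choose a function $g^p$ that vanishes near $\p Y$ and such that $g^p_{I(p)}$ is a smooth embedding near the orbit over $p$.

We have $I(q)\subset I(p)$ for $q$ near $p$, and the $\Phi_{II(p)}$ are embeddings. Hence $p$ has an open neighbourhood $O_p$ such that $g^p$ is injective on the part of $R$ over $O_p$, and every $g_I^p$ is an immersion at the points over $C_I\cap O_p$. Choose a finite subcover of $Y$ by such sets. The pairs of points of $Y$ that lie in no common member of it form a compact set disjoint from the diagonal. The two orbits in such a pair are separated by $g$ if both lie over $\p Y$. Otherwise they are separated by an invariant real function that vanishes near $\p Y$. By compactness, finitely many of these functions suffice.

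Let $f$ be the product of $g$ with all the other functions selected, taken over the interior points of the subcover and the separating functions. Then $f$ is injective on $R$, and $f_I$ is an immersion along the compact set over $C_I$. So $f_I$ is an embedding near $C_I$. Near $\p Y$ it is the product of an interval with the given embedding, followed by the inclusion $V_\al\subset V$.

\MS\NI{\bf Step 3:} {\it Construction of $E$, $\si$, and the $\wh f_I$.}

Regard $R$ and the $M_I$ as subsets of $V\times[0,1]$. Near $\p Y$ use the stabilized charts $\bT^\al$ times an interval. Let $A$ be the union of $\p Y$ and the sets $C_J$ treated before $I$; then $A\cap C_I=B_I$. Suppose that near $A$ we have $E$ and $\si$, with zero set equal to $R$ there, and compatible maps $\wh f_J$ for the earlier $J$. By composition and gluing we get a bundle map $\wh f:\Ee_I\to E$ near $B_I$ that defines an embedding of $G$-charts.

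Identify a neighbourhood of $C_I$ with a neighbourhood of the zero section in the normal bundle $\pi:\nu\to M_I$. On it put
$$
E'=\pi^*(\Ee_I\oplus\nu),\qquad \si'(x,v)=(s_I(x),v).
$$
Near $C_I$ the zero set of $\si'$ is $R$, because the zero set of $s_I$ is open in $R$. Near $B_I$, identify $E$ with $\pi^*(E|_{M_I})$ by radial parallel transport for an invariant connection. Then
$$
\si(x,v)=\wh f(x)s_I(x)+b(x,v)v,\qquad b(x,v)=\int_0^1(\p_v\si)(x,tv)\,\rd t .
$$
So the bundle map $\theta:E'\to E$ given by $\theta(x,v)(e,w)=\wh f(x)e+b(x,v)w$ satisfies $\theta\si'=\si$. At a zero $x$ of $s_I$ we have $b(x,0)=\rd_x\si|_\nu$, so $\theta$ is an isomorphism there by the definition of an embedding. Hence $\theta$ is an isomorphism near $B_I$.

Glue $(E',\si')$ near $C_I$ to $(E,\si)$ near $A$ by means of $\theta$, and let $\wh f_I$ be the inclusion of $\Ee_I$ in $E'$. This defines an embedding of $G$-charts that agrees with $\wh f$ near $B_I$, and completes the inductive step. At the end $(E,\si)$ is defined near all of $R$. We take $T$ to be a small neighbourhood of $R$ that is a product near the ends.
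\end{proof}

\subsection{The normal form}

\begin{prop}\label{prop:normal}
If a marked atlas $\Kk$ embeds in $\bT$, then it is germ equivalent to an induced atlas $\Kk(\bT,\La)$.
\end{prop}

\begin{proof}
Regard the $M_I$ as submanifolds of $T$. Define $\wt T_i$ near $C_i$ by pulling back the covering $\wh U_i\to M_i$ along a tubular neighbourhood projection. The two principal $\Ga_I$-coverings $\wh U_I$ and $\wt T_I|_{M_I}$ of $M_I$ both restrict to $\wh Z_I$ on $P$ near $C_I$. An isomorphism of finite coverings over a compact set extends uniquely to a germ of isomorphism near that set. So $f_I$ lifts to an embedding $\wt f_I:\wh U_I\to\wt T_I$ near $C_I$. By uniqueness, these lifts are $G\times\Ga_I$-equivariant and commute with the coordinate changes.

Now $\wh f_I$ is a section of the bundle ${\rm Hom}(\wt T_I\times_{\Ga_I}E_I,E)$ over the submanifold $M_I$. We extend it to a section $\la_I$ over $T$ near $C_I$ by descending induction. The maps $\la_J\wh\phi_{IJ}$ for $J\supsetneq I$ descend from $\wt T_J$ to $\wt T_I$, since $\Ga_{J\less I}$ acts trivially on $E_I$. They glue to a section near $B_I$ that restricts to $\wh f_I$ on $M_I$. Patch this with an arbitrary extension of $\wh f_I$ by a cutoff function. Then $\la_J\wh\phi_{IJ}=\la_I$ near $C_J$. Moreover $\im\rd\si+\im\la_I=E$ on $P$ near $C_I$, since $(f_I,\wh f_I)$ is an embedding of $G$-charts.

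Let $F_i'$ be the interior of $C_i$. For each $I$ choose an open set $T_I^0\subset T$ that meets $P$ in the preimage of $F_I'$, and on which $\la_I$ is defined and satisfies $\la_I\wh\phi_{HI}=\la_H$ for all $H\subset I$. With $T_I=\bigcap_{H\subset I}T_H^0$ we obtain an obstruction system $\La$.

Since $\si f_I=\wh f_Is_I$, the map
$$
\wh U_I\longrightarrow\wt T_I\times E_I,\qquad u\longmapsto\bigl(\wt f_I(u),s_I(u)\bigr)
$$
takes values in the zero set of \eqref{eq:induced}. Near the zeros of $s_I$ over $F_I'$ it is an embedding between manifolds of the same dimension, hence an open embedding. It is $G\times\Ga_I$-equivariant and intertwines the sections, footprint maps, markings and coordinate changes. Dividing by $G$, and restricting the $U_I$ and then the $U_{IJ}$ to small neighbourhoods of the zero sets over $F_I'$ and $F_J'$, gives the germ equivalence.
\end{proof}

\begin{cor}\label{cor:single}
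Every weak atlas with trivial isotropy is concordant to an atlas with one chart.
\end{cor}

\begin{proof}
Embed the atlas in a global chart $\bT$ with $G=1$. A surjection $\la:T\times\R^m\to E$ is an obstruction system with one index. Apply Propositions~\ref{prop:normal} and~\ref{prop:back} to $\bT\times[0,1]$.
\end{proof}

Together with Lemma~\ref{le:mark}, this proves Theorem~A. We also need a converse to Proposition~\ref{prop:global}~(i).

\begin{lemma}\label{le:tubes}
An atlas induced from $\bT$ by a sum of tubes embeds in a stabilization of $\bT$.
\end{lemma}

\begin{proof}
The bundles $\wh U_I\to U_I$ of Section~\ref{ss:induced} form a lift, for which
$$
\Ee_I={\textstyle\bigoplus_{i\in I}}E,\qquad M_I=\bigl\{(x,(e_i)_{i\in I})\,\big|\,x\in T_I,\ \si(x)={\textstyle\sum_i}e_i\bigr\}.
$$
Near $P$ choose a fiberwise injection $h$ of $E$ into a representation $W$. If there are $n$ tubes, let $h_I(e)\in W^n$ have components $h(e_i)$ for $i\in I$ and $0$ otherwise. Then $f_I(x,e)=(x,h_I(e))$ and $\wh f_I(e)=(\sum_ie_i,h_I(e))$ are compatible and intertwine $s_I$ with $\si\oplus{\rm id}$. At a zero, if $(\rd\si(\xi),w)=\wh f_I(e)$, then $(\xi,w)$ is the image of the tangent vector $(\xi,e)$ to $M_I$. So the map on normal spaces is injective, and hence bijective for dimension reasons.
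\end{proof}

\section{Sections with prescribed zero set}\label{s:sections}

\subsection{Steenrod stable homotopy}

Let $P$ be an admissible $G$-space. Every virtual $G$-bundle on $P$ can be written as $\tau=V-E$ with $V$ a representation. Isomorphisms of virtual bundles are homotopy classes of stable isomorphisms, so the automorphism group of $\tau$ is $KO_G^{-1}(P)$.

Embed $P$ in a $G$-manifold, possibly with boundary, and extend $E$ to a neighbourhood. Let $N_1\supset N_2\supset\cdots$ be a basis of compact neighbourhoods of $P$ that are manifolds, possibly with corners. Write $N^E$ for the Thom space and $S^V$ for the one point compactification, and put
$$
Q(N)=\colim_W\,{\rm Map}^G_*\bigl(S^{V\oplus W},N^{E\oplus W}\bigr),\qquad
\Pi^G(P;\tau)=\pi_0\holim_kQ(N_k).
$$
Thus $\pi_jQ(N)$ is the $j$-th equivariant stable homotopy group of $N^{-\tau}$. The group $\Pi^G$ is the twisted equivariant form of the Steenrod homology of \cite{EH,KKS}. We omit $G$ when it is trivial.

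A $G$-map $f:P\to P'$ and an isomorphism $\tau\cong f^*\tau'$ extend to neighbourhoods, uniquely up to a homotopy that is stationary on $P$. Hence $\Pi^G(P;\tau)$ is independent of the choices, functorial, and homotopy invariant. It fits into the Milnor sequence
\begin{equation}\label{eq:milnor}
0\to{\lim}^1\pi_1Q(N_k)\to\Pi^G(P;\tau)\to\lim\pi_0Q(N_k)\to0 .
\end{equation}
For $G=1$, the Pontryagin--Thom theorem identifies $\pi_0Q(N)$ with the bordism group $\Omega(N;\tau)$ of closed manifolds $Z$ with a map $f:Z\to N$ and a stable isomorphism $\rT Z\cong f^*\tau$.

\subsection{Families of approximate solutions}

From now on $P\subset T\subset V$, where $T$ is open with finite stabilizers, $E$ is a smooth bundle over $T$, and $\tau=V-E$. We also allow a collared space $R\subset T\subset V\times[0,1]$, with $R$, $T$ and $E$ products near the ends. The following notion is a variant of the local maps and otopies of Becker and Gottlieb \cite{BG}.

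\begin{defn}
A {\bf family} for $P$ is a continuous equivariant section $\ga(x,r)=\ga_r(x)$ of $E$ over an open set $O\subset T\times(0,1]$, whose zero set $Z$ is such that $Z\cup(P\times\{0\})$ is compact. A {\bf homotopy} of families is a family for $P\times[0,1]\subset T\times[0,1]$. The {\bf stabilization} of $\ga$ by $W$ is $\ga\oplus{\rm id}_W$.
\end{defn}

Restricting $\ga$ to a smaller neighbourhood of $Z$ does not change its homotopy class. A section $\si$ over $T$ whose zero set is a compact subset of $P$ defines the {\bf constant family} $\ga_r=\si$.

A {\bf cutoff} for $\ga$ is a continuous function $\chi:T\times(0,1]\to[0,1]$ that equals $1$ on $Z$, is supported in $\{|\ga|<1\}\subset O$, and is such that $\supp\chi\cup(P\times\{0\})$ is compact. Cutoffs exist and form a convex set.

Let $\Sec(N)$ be the space of equivariant sections of the fiberwise one point compactification $S^E$ over $N$ that equal $\infty$ on $\p N$. For each $k$, the section $\ga_r/\chi_r$ lies in $\Sec(N_k)$ once $r$ is small. After reparametrization it therefore defines a point of $\holim\Sec(N_k)$, that is, a path $[1,\infty)\to\Sec(N_1)$ that lies in $\Sec(N_k)$ from time $k$ on. Conversely, such a path defines a family on the open set where it is finite. The homotopy $\ga/((1-u)\chi+u)$ shows that these constructions give inverse bijections
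\begin{equation}\label{eq:fam}
\{\text{families for $P$}\}/\text{homotopy}\;\cong\;\pi_0\holim\Sec(N_k).
\end{equation}

An element of $\Sec(N)$ is in particular a based map $S^V\to N/\p N\to N^E$. The resulting maps $\Sec(N)\to Q(N)$ commute strictly with inclusions of $N$. So every family has a {\bf class}
$$
\mu(\ga)\in\Pi^G(P;\tau).
$$
Stabilization of $\ga$ corresponds to suspension, and so does not change the class. A family for $R\subset V\times[0,1]$ gives a homotopy between the maps defined by its two ends. Hence the classes of the ends have the same image in $\Pi^G(R;\tau)$.

\begin{prop}\label{prop:fam}
After stabilization by a sufficiently large representation, the following holds.

{\rm (i)} The class $\mu$ is a bijection from homotopy classes of families for $P$ to $\Pi^G(P;\tau)$.

{\rm (ii)} Let $\ga^0,\ga^1$ be families for the ends of $R$ whose classes have the same image in $\Pi^G(R;\tau)$. Then there is a family for $R$ that equals $\ga^\al$ near the end $\al$.
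\end{prop}

\begin{proof}
Let $\Sec_W(N)$ be the space of equivariant sections, trivial over $\p N$, of the bundle with fibers $\Omega^WS^{E_x\oplus W}$. We use two known results.

{\it Atiyah duality with twisted coefficients} \cite[Chapters~18, 19]{MS}: for a compact invariant submanifold $N\subset V$ of codimension $0$, the tautological map $\colim_W\Sec_W(N)\to Q(N)$ is a weak equivalence.

{\it The equivariant suspension theorem} \cite[Chapter~IX, \S1]{May}: for representations $W,B$ of a finite group $H$, suspension by any representation is bijective on $[S^q\wedge S^W,S^B]^H$ provided that, for all subgroups $L\subsetneq K\subset H$ in the second inequality and all $K\subset H$ in the first,
$$
q+\dim W^K\le2\dim B^K-2,\qquad q+\dim W^K\le\dim B^L-2 .
$$

Only finitely many conjugacy classes of stabilizers $G_x$ occur in $N_1$. By the Peter--Weyl theorem we can choose $W$ to contain $m$ copies of the regular representation of each of them. Then $\dim W^K\geq m$ and $\dim W^L-\dim W^K\geq m$ for $L\subsetneq K\subset G_x$. So the suspension theorem applies to $B=E_x\oplus W$ for $q\le m-2$. The pairs $(N_k,\p N_k)$ are $G$-CW pairs of dimension at most $\dim V$. By obstruction theory and duality, the maps $\Sec_W(N_k)\to Q(N_k)$ are $2$-connected once $m$ is large, and $m$ can be chosen independently of $k$.

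Now stabilize by $W$ and use the neighbourhoods $N_k\times D_k$, where $D_k\subset W$ is the disc of radius $1/k$. We have $\Sec(N_k\times D_k)\cong\Sec_W(N_k)$ and $Q(N_k\times D_k)\simeq Q(N_k)$. So, after renaming, we have a map of towers $\Sec(N_k)\to Q(N_k)$ with simply connected homotopy fibers. The homotopy limit of a tower of simply connected spaces is nonempty and connected. Hence the map on homotopy limits is bijective on $\pi_0$. With \eqref{eq:fam} this proves (i).

For (ii), choose the $N_k\subset V\times[0,1]$ to be products near their ends $N_k^\al$. Let $\Sec'(N)$ be the space of sections that are required to equal $\infty$ only on the frontier of $N$ in $V\times[0,1]$. Let $Q'(N)$ be the space of paths in $Q(N)$ from $Q(N^0)$ to $Q(N^1)$. Restricting a section to the slices $V\times\{t\}$ defines a map of fiber sequences
$$
\begin{array}{ccccc}
\Sec(N)&\longrightarrow&\Sec'(N)&\longrightarrow&\Sec(N^0)\times\Sec(N^1)\\
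\downarrow&&\downarrow&&\downarrow\\
\Omega Q(N)&\longrightarrow&Q'(N)&\longrightarrow&Q(N^0)\times Q(N^1).
\end{array}
$$
The left arrow is the tautological map for $N\subset V\times\R$. In the colimit over $W$ this is a diagram of infinite loop spaces, delooped by replacing $E$ with $E\oplus\R^n$. By duality and the five lemma, the middle arrow becomes a weak equivalence. The argument for (i) now shows that, after stabilization, the families for $R$ are classified by $\pi_0\holim Q'(N_k)$.

By hypothesis there is a point of $\holim Q'(N_k)$ whose ends represent $\mu(\ga^0)$ and $\mu(\ga^1)$. So there is a family for $R$ whose ends have these classes. By (i) its ends are homotopic to the $\ga^\al$. Inserting these homotopies in the collars, where $R$ and $E$ are products, proves (ii).
\end{proof}

\subsection{From families to global charts}

The zero set of a family only approaches $P$. The next lemma turns the parameter of the family into an extra coordinate, and produces a single section that vanishes exactly on $P$. It applies equally to $R\subset V\times[0,1]$.

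\begin{lemma}\label{le:susp}
For every family $\ga$ for $P$ there is a continuous equivariant section $s$ of $E\oplus\R$ over $T\times\R$, with zero set $P\times\{0\}$, that has the following properties.

{\rm (a)} The constant family $s$ is homotopic to the stabilization of $\ga$ by $\R$.

{\rm (b)} Suppose that over an open set $T'\subset T$ the family $\ga$ is constant, equal to a section $\si$ with zero set $P\cap T'$. Then no convex combination of $s(x,r)$ and $(\si(x),r)$ vanishes at a point of $(T'\times\R)\less(P\times\{0\})$.
\end{lemma}

\begin{proof}
Choose a cutoff $\chi$. Extend $\ga$ and $\chi$ to $r\geq1$ independently of $r$, and put $\chi=0$ for $r\le0$. Let $Z$ be the zero set of the extended $\ga$. Then $\overline Z=Z\cup(P\times\{0\})$ is closed in $T\times\R$. Put
$$
h(x,r)=|r|+{\rm dist}\bigl((x,r),\overline Z\bigr),\qquad s=h\cdot(\chi\ga,\,2\chi-1),
$$
where $\chi\ga$ is extended by zero. The second factor is bounded, and it is continuous away from $P\times\{0\}$. It is nowhere zero, because $\ga\neq0$ where $\chi=\frac12$. The function $h$ vanishes exactly on $P\times\{0\}$. So $s$ is continuous and has the stated zero set. Note also that $s=(0,r)$ on $\overline Z$.

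To prove (a), write $\eps\in(0,1]$ for the parameter of families on $T\times\R$, and $u\in[0,1]$ for the homotopy parameter. The zero set of $s-(0,u\eps)$ is $\overline Z\cap\{r=u\eps\}$. Indeed, at a zero with $u>0$ we have $h>0$ and $\chi>\frac12$, hence $\ga=0$, and then $s=(0,r)$. So this is a homotopy from $s$ to $s-(0,\eps)$.

On $\{\chi>0\}$ the first component of $s-(0,\eps)$ is a positive multiple of $\ga$, and where $\ga=0$ the second component is $r-\eps$. So the linear homotopy to $(\ga_r(x),r-\eps)$ has constant zero set. Finally, the homotopies
$$
\bigl(\ga_{(1-u)r+u\eps}(x),\,r-\eps\bigr)\qquad\text{and}\qquad\bigl(\ga_\eps(x),\,r-(1-u)\eps\bigr)
$$
lead to the stabilization $(\ga_\eps(x),r)$.

To prove (b), consider $(1-u)s+u(\si,r)$ with $u>0$. Its first component is a positive multiple of $\si(x)$, so it can vanish only for $x\in P$. There $\chi=1$ for $r>0$ and $\chi=0$ for $r<0$, so the second component has the sign of $r$.
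\end{proof}

\begin{lemma}\label{le:smooth}
Let $s$ be a continuous equivariant section of a smooth bundle, with zero set $P$, that is smooth near a closed set $A$. Then there is a smooth equivariant section $s'$ that equals $s$ near $A$, vanishes on $P$, and satisfies $\langle s,s'\rangle>0$ elsewhere.
\end{lemma}

\begin{proof}
On the complement of $P$, a partition of unity and averaging give a smooth equivariant section $s''$ with $\langle s,s''\rangle>0$. Choose smooth invariant functions $\beta_j\geq0$ with compact supports in this complement, whose positivity sets cover it. If the constants $c_j>0$ decrease fast enough, then $\sum_jc_j\beta_js''$ converges with all derivatives on compact subsets of the whole base. Patch this sum with $s$ near $A$ by a cutoff function.
\end{proof}

For a global chart $\bT=(T,E,\si)$ put $\tau_\bT=(V-E)|_P$, and let $\mu_\bT\in\Pi^G(P;\tau_\bT)$ be the class of the constant family $\si$. The pair $(\tau_\bT,\mu_\bT)$ is unchanged by shrinking and stabilization.

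\begin{prop}\label{prop:real}
{\rm (i)} Every pair $(\tau,\mu)$, with $\tau$ of constant rank and $\mu\in\Pi^G(P;\tau)$, is isomorphic to $(\tau_\bT,\mu_\bT)$ for a global chart $\bT$ for $P$.

{\rm (ii)} Let $\bT^0,\bT^1$ be global charts of the same dimension for the ends of a collared admissible $G$-space $R$. They have stabilizations that are the ends of a global cobordism for $R$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] There are a virtual bundle $\tau$ of constant rank on $R$ and isomorphisms $\tau_{\bT^\al}\cong\tau|_{R^\al}$ under which $\mu_{\bT^0}$ and $\mu_{\bT^1}$ have the same image in $\Pi^G(R;\tau)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), write $\tau=V-E$ with $V$ so large that $P$ embeds in it, and extend $E$ smoothly to a neighbourhood. By Proposition~\ref{prop:fam}~(i), after stabilization $\mu$ is the class of a family. Lemma~\ref{le:susp} gives a continuous section with zero set $P$ and class $\mu$. Lemma~\ref{le:smooth} replaces it by a smooth section with the same zero set. The linear homotopy between the two has no other zeros, so the class is unchanged.

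In (ii), a global cobordism is a constant family for $R$, which gives $(*)$. Conversely, assume $(*)$. Extend the embeddings $R^\al\subset V_\al$, made constant along small closed collars, and the collar coordinates to a continuous map $R\to(V_0\oplus V_1)\times[0,1]$. We arrange that only the collars come near the ends. Add the coordinates $\beta\cdot(1,j)$, where $j$ embeds $R$ in a representation and $\beta\geq0$ vanishes exactly on these closed collars. This embeds $R$ in $V\times[0,1]$ as a product near the ends.

Stabilize the $\bT^\al$ so that they lie in $V$. After enlarging $V$, we can write $\tau=V-E$ in such a way that the given isomorphisms come from bundle isomorphisms $E^\al|_{R^\al}\cong E|_{R^\al}$. Extend $E$ to a smooth bundle near $R$ that equals $E^\al$ times an interval near the ends. After a further stabilization, Proposition~\ref{prop:fam}~(ii) gives a family for $R$ that is constant and equal to $\si^\al$ near the ends.

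Lemma~\ref{le:susp} turns this family into a section $s$ with zero set $R$. By part (b) of that lemma, we can patch $s$ with the stabilized sections $(\si^\al,r)$ near the ends without creating zeros. Finally, Lemma~\ref{le:smooth} makes the section smooth without changing it near the ends.
\end{proof}

\section{The classification}\label{s:class}

\subsection{Cobordisms with given isotropy}

\begin{thm}\label{thm:cob}
Let $R$ be a collared admissible $G$-space. For $\al=0,1$ let $\Kk^\al$ be a $d$-dimensional weak atlas marked by $R^\al$ and embedded in a global chart $\bT^\al$. There is a Kuranishi cobordism from $\Kk^0$ to $\Kk^1$ marked by $R$ if and only if condition $(*)$ of Proposition~\ref{prop:real} holds. In that case the cobordism can be chosen additive if both $\Kk^\al$ are additive, and with trivial isotropy if $G=1$ and both $\Kk^\al$ have trivial isotropy.
\end{thm}

\begin{proof}
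A Kuranishi cobordism gives a global cobordism by Proposition~\ref{prop:global}~(ii), and hence $(*)$. Conversely, $(*)$ gives a global cobordism by Proposition~\ref{prop:real}~(ii). The $\Kk^\al$ embed in its ends, so by Proposition~\ref{prop:normal} they are germ equivalent to induced atlases. Now apply Proposition~\ref{prop:back}.

The obstruction systems provided by Proposition~\ref{prop:normal} have the same groups and obstruction spaces as the $\Kk^\al$. Proposition~\ref{prop:back} only forms their sum with tubes. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem C {\rm (i)} and of the unoriented part of Theorem B]
Take $R=P\times[0,1]$. Every virtual bundle on $R$ is pulled back from $P$. So, by homotopy invariance, $(*)$ says that the pairs $(\tau_{\bT^0},\mu_{\bT^0})$ and $(\tau_{\bT^1},\mu_{\bT^1})$ are isomorphic.

Applying Theorem~\ref{thm:cob} to the product concordance of $\Kk$ shows that the isomorphism class of
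$$
(\tau_\Kk,\mu_\Kk):=(\tau_\bT,\mu_\bT)
$$
is independent of the embedding of $\Kk$ in a global chart $\bT$. Such an embedding exists by Proposition~\ref{prop:global}~(i). The same theorem shows that two marked atlases are concordant if and only if their pairs are isomorphic. In particular, concordance is an equivalence relation. By Proposition~\ref{prop:real}~(i) and Lemma~\ref{le:tubes}, every pair with $\rk\tau=d+\dim G$ comes from an additive atlas of dimension $d$, with trivial isotropy if $G=1$. Finally, the isomorphism classes of pairs with given $\tau$ are the orbits of $KO_G^{-1}(P)$ on $\Pi^G(P;\tau)$.
\end{proof}

\subsection{Concordances with varying isotropy}

A {\bf triple} over $X$ consists of an admissible $G$-space $P$ with $P/G=X$, a virtual bundle $\tau$ of constant rank, and a class $\mu\in\Pi^G(P;\tau)$. A {\bf morphism} $(P,\tau,\mu)\to(P',\tau',\mu')$ is a $G$-map $f$ over $X$ with an isomorphism $\tau\cong f^*\tau'$ such that $f_*\mu=\mu'$. The zigzags in Theorem~C~(ii) consist of such morphisms.

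\begin{proof}[Proof of Theorem C {\rm (ii)}]
Given a zigzag, let $R$ be the union of its mapping cylinders, with a collar attached at each end. This is an admissible $G$-space with $R/G\cong X\times[0,1]$. The virtual bundles glue to a virtual bundle $\tau$ on $R$. By homotopy invariance, all the classes in the zigzag have the same image in $\Pi^G(R;\tau)$. So Theorem~\ref{thm:cob} gives a concordance.

Conversely, mark a given concordance by a $G$-space $R$, using Lemma~\ref{le:mark}. Proposition~\ref{prop:global} gives a global cobordism $(T,E,\si)$ for $R$; put $\tau=V-E$. Extend it as a product beyond both ends, to an open set $T^+\subset V\times\R$ with zero set $R^+$, where $R^+/G=X\times\R$.

For a continuous function $g:X\to[0,1]$ let $P_g\subset R$ be the part over the graph of $g$. Extend the function $(x,t)\mapsto t-g(x)$ from $R^+/G$ to a continuous invariant function $\ell_g$ on $T^+$. The section $(\si,\ell_g)$ of $E\oplus\R$ has zero set $P_g$, so it defines a class $\mu_g\in\Pi^G(P_g;\tau)$. By convexity, $\mu_g$ does not depend on the extension. For $g\equiv\al$ we may take $\ell_g$ to be the collar coordinate near $P_g$, so we recover the triple of $\Kk^\al$. For $g\le g'$ let $R_{g,g'}\subset R$ be the part between the two graphs. The linear homotopy from $\ell_g$ to $\ell_{g'}$ shows that $\mu_g$ and $\mu_{g'}$ have the same image in $\Pi^G(R_{g,g'};\tau)$.

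By the slice theorem, $R$ is covered by invariant open sets that have a $G$-map $q$ to an orbit $G/H$, with $H$ finite, such that $E$ is pulled back by $q$. Choose a fine partition of unity $\chi_1,\dots,\chi_n$ on $X$ and a large integer $L$. The functions $\frac1L(j+\chi_1+\dots+\chi_i)$, for $0\le j<L$ and $0\le i\le n$, form an increasing chain from $0$ to $1$. For consecutive members $g\le g'$ let $A=\supp(g'-g)$. By the Lebesgue number lemma we may assume that the part $R_A$ of $R_{g,g'}$ over $A$ lies in one of the open sets above.

Let $P'$ be the quotient of $R_{g,g'}$ obtained by collapsing $R_A$ along the surjection
$$
({\rm pr}_X,q):R_A\longrightarrow A\times G/H .
$$
Then $P'$ is compact and metrizable, with finite stabilizers. It is the union of $A\times G/H$ and an open subset of $R_{g,g'}$, so it is finite dimensional. Since $g=g'$ outside $A$, we have $P'/G=X$. The bundle $E$, and hence $\tau$, descends to $P'$. The classes $\mu_g$ and $\mu_{g'}$ have the same image there, so we obtain morphisms of triples $P_g\to P'\leftarrow P_{g'}$. Going through the chain gives the required zigzag.
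\end{proof}

\subsection{Orientations and the virtual fundamental class}

Let the isotropy be trivial and $G=1$. An orientation of $\Kk$ is a nonvanishing section of its determinant line bundle. This bundle is formed from the lines $\La^{\max}\rT U_I\otimes(\La^{\max}E_I)^*$, which the coordinate changes identify by means of the index condition \cite[\S7.4]{MW0}. We use the conventions given there, also for orienting transverse zero sets.

\begin{proof}[Proof of the oriented part of Theorem B]
Along the zero sets, an embedding in a global chart identifies these lines with $\det\tau$ in the same way. So an oriented atlas or cobordism orients $\tau$. Conversely, an orientation of $\tau$ extends to a nonvanishing section of $\La^{\max}V\otimes(\La^{\max}E)^*$ over $T$, after shrinking. This orients every induced atlas, by the exact sequences
$$
0\to\rT U_I\to V\oplus E_I\to E\to0 ,
$$
and likewise every induced cobordism.

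In the proof of Proposition~\ref{prop:back} we then have two orientations of the common restriction. After shrinking the $U_I''$ they are positive multiples of each other, and we interpolate linearly between them over $[\de,2\de]$. Hence Theorem~\ref{thm:cob}, and with it the classification, holds for oriented atlases, oriented $\tau$, and orientation preserving isomorphisms.

Now let $\Kk$ be oriented and additive. As in Corollary~\ref{cor:single}, it is joined by an oriented additive concordance to the single chart $\{\si(x)=\la(x)e\}$ with section $e\in\R^m$. By \cite[Theorem~B]{MW0} this does not change the VMC or the VFC. For a single chart, these are defined by the zero sets of small transverse perturbations of the section, and any two sufficiently small perturbations have zero sets that are cobordant within a given neighbourhood of $X$. So we may use the level sets at small regular values $e$.

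These level sets are the zero sets $Z_e\subset N_k$ of the transverse sections $\si-\la e$. With the isomorphism $\rT Z_e\oplus E\cong V$, the manifold $Z_e$ represents the image of $\mu_\Kk$ in $\Omega(N_k;\tau)$. Therefore the VMC and the VFC are the images of $\mu_\Kk$ under the maps
$$
\Pi(X;\tau)\longrightarrow\lim\Omega(N_k;\tau)\longrightarrow\Omega_d^{SO}\times\lim H_d(N_k;\Q)=\Omega_d^{SO}\times\check H_d(X;\Q)
$$
given by the orientation of $\tau$.
\end{proof}

For polyhedra this determines the range of the invariants of \cite{MW0}.

\begin{cor}
Let $X$ be a nonempty finite polyhedron and $d\geq0$. A pair $(b,a)\in\Omega^{SO}_d\times H_d(X;\Q)$ is the VMC and VFC of an oriented additive atlas with trivial isotropy if and only if there are a closed oriented manifold $Z$ in the class $b$ and a map $f:Z\to X$ such that $f_*[Z]=a$ and $\rT Z$ is stably isomorphic to the pullback of an orientable virtual bundle on $X$.
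\end{cor}

\begin{proof}
In this case $\Pi(X;\tau)=\Omega(X;\tau)$. A stable isomorphism $\rT Z\cong f^*\tau$ can be made orientation preserving by a reflection on each component of $Z$ where necessary. Now apply Theorem~B.
\end{proof}

\begin{example}[Failure of completeness for the VMC and VFC]\label{ex:point}
Let $X$ be a point. Then $\Pi(X;\R^d)=\pi_d^s$, and $KO^{-1}(X)=\Z/2$ acts by sign. So $d$-dimensional atlases with trivial isotropy are classified by $\pi_d^s/\pm1$, and oriented ones by $\pi_d^s$. For $d=1$, consider the two charts $\C^2\to\C\times\R$ given by
$$
(z,w)\mapsto\bigl(2z\bar w,\,|z|^2-|w|^2\bigr)\qquad\text{and}\qquad(z,w)\mapsto\bigl(0,\,|z|^2+|w|^2\bigr).
$$
They represent the Hopf class $\eta$ and $0$. So no concordance with trivial isotropy joins them, although the VMC and VFC of both vanish.
\end{example}

\begin{example}[Failure of continuity]
Let $X\subset\R^3$ be the dyadic solenoid, the intersection of solid tori $N_k$ each of which winds twice around the previous one. Take $\tau=0$. The tower $\pi_1Q(N_k)$ surjects onto the tower $H_1(N_k;\Z)$, which is $\Z\overset{2}{\leftarrow}\Z\overset{2}{\leftarrow}\cdots$. So the ${\lim}^1$ term in \eqref{eq:milnor} is uncountable, whereas $KO^{-1}(X)$ is countable. By Theorem~B there are uncountably many concordance classes of oriented additive atlases of dimension $0$ on $X$, with trivial isotropy, whose perturbed zero sets bound in every neighbourhood of $X$.
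\end{example}

\begin{example}[Failure of injectivity when isotropy is added]\label{ex:isotropy}
The two charts of Example~\ref{ex:point} are joined by a concordance with nontrivial isotropy. To see this, let $G=(\Z/2)^2$ and mark both by the free orbit $P=G$. Let $A$ be the sum of the three nontrivial real characters of $G$, and put $\tau=A-\R^2$. By Theorem~C~(ii), applied to the zigzag $G\to{\rm pt}\leftarrow G$, it suffices to show that the map
$$
\Z/2=\Pi^G(G;\tau)\longrightarrow\Pi^G({\rm pt};\tau)
$$
is zero.

Let $\Sigma\to S^1\times S^1$ be the product of the two connected double covers, a free $G$-space. Our map factors through $\Pi^G(\Sigma;\tau)=\Pi(S^1\times S^1;\tau)$. On $S^1\times S^1$ the bundle associated to $A$ has $w_1=0$ and $w_2\neq0$. So the top cell of the Thom spectrum $(S^1\times S^1)^{-\tau}$ is attached to the bottom cell by $\eta$, and $\eta$ maps to zero. Thus the relation in Theorem~C~(ii) is strictly coarser than that in Theorem~C~(i).
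\end{example}

\end{document}
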